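\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Sustaining Gradualism under Noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether two players can cooperate when their contributions are irreversible and observed with noise. In pure strategies, cooperation is known to collapse however small the noise is. We show that with mixed strategies the answer depends on the marginal benefit--cost ratio. If the discounted ratio exceeds a universal constant, every symmetric equilibrium path of the noiseless game is approximated by perfect Bayesian equilibria as Gaussian noise vanishes. If the ratio is below $12/11$, nobody contributes in any Nash equilibrium, for any discount factor and any log-concave noise. With smooth diminishing returns, payoffs under vanishing Gaussian noise stay bounded away from the first best, uniformly in the discount factor.
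\end{abstract}

\begin{center}
\textit{``Trust, but verify.''} --- a Russian proverb.
\end{center}

\section{Introduction}

Many cooperative acts cannot be taken back. A dismantled warhead is not easily rebuilt, a scrapped plant does not reopen, and know-how stays with whoever receives it. The parties then cannot threaten to withdraw their cooperation, but they can threaten to go no further. By moving in small steps, each rewarded by the partner's next step, patient players can come close to efficiency \citep{MM,LT}. This is a leading explanation of gradualism.

The explanation has a serious weakness. The steps must shrink to zero, so they eventually become smaller than any measurement error. \citet{Gueron} shows that an arbitrarily small amount of smooth noise unravels the whole arrangement, and nobody ever contributes. His analysis concerns pure strategies, under which each player knows, on path, exactly what the other has given. Once players randomize, their stocks become private information, and there need not be any history at which little is commonly known to be at stake. Does the collapse extend to all equilibria? If not, can randomization recover what perfect monitoring achieves? To our knowledge, these questions have remained open.

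We address them in a two-player game of gift exchange. Each player controls a level that can only rise. A level $x$ costs its owner $x$ and gives the other player $B(x)$, where $B$ is concave, so $B'$ is the marginal benefit--cost ratio. After each period, both levels are publicly measured with error.

Our first result is that the collapse does not extend to mixed strategies. There is a universal constant $K$ with the following property. Any symmetric equilibrium path of the noiseless game along which the discounted ratio is at least $K$ can be approximated by perfect Bayesian equilibria as Gaussian noise vanishes (Theorem \ref{thm:yes}). The players follow the path until their steps are comparable to the noise. They then enter an endgame in which each has a single step left and takes it at a random, hidden time. A player who seems to have taken his step is rewarded by a partner who seems not to have taken hers. Beliefs are repeatedly pushed up by randomization and pulled down by signals, so the last round is never known to have arrived.

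Our second result is that this device needs large gains from cooperation, and that no other device can do without them. If the ratio is below $12/11$, every Nash equilibrium has zero contributions, whatever the discount factor and the size of the noise (Theorem \ref{thm:no}). Under perfect monitoring, any ratio above $1$ suffices for patient players. In a smooth game the ratio equals $1$ at the first best, and we deduce that under vanishing noise there is an efficiency loss that patience does not remove (Theorem \ref{thm:loss}). The constants are not sharp: we neither compute $K$ nor decide what happens between the two bounds.

\medskip
\noindent\textbf{Related Literature.} Gradualism with irreversible actions is studied by \citet{AP}, \citet{MM}, \citet{Gale}, \citet{LT}, \citet{CJ}, \citet{PS}, and \citet{Matthews}, in models without monitoring errors. Our game is a quasilinear version of that in \citet{LT}. The closest paper is \citet{Gueron}, with which we compare our results in Section \ref{sec:discussion}.

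The idea that mixing can undo a discontinuity caused by noise is not new. \citet{Bagwell} shows that slight noise destroys a first-mover advantage in pure strategies, and \citet{vDH} recover it in mixed strategies. Randomization also supports cooperation in \citet{BvD} and \citet{KO}, and \citet{Neyman} shows how exogenous uncertainty about the horizon stops unraveling. In our game the uncertainty must be created by the players, and then renewed forever within a bounded stock about which the signals never stop arriving.

Our negative results bound incentives by the statistical detectability of a deviation, in the spirit of \citet{SS} and \citet{SW}. The new step is to show that detecting a contribution uses up the room for future contributions.

\section{Model}\label{sec:model}

\subsection{Players, Actions, and Payoffs}

Two players $i=1,2$ interact in periods $t=0,1,\dots$ and have discount factor $\delta\in(0,1)$. We write $j$ for the opponent of $i$. Starting from $x_{i,-1}=0$, they simultaneously choose levels $x_{i,t}\in[x_{i,t-1},1]$. At the end of period $t$, both observe the signals
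\[
y_{i,t}=x_{i,t}+\sigma\varepsilon_{i,t},\qquad i=1,2,
\]
where $\sigma>0$ and the $\varepsilon_{i,t}$ are independent with density $f$. A player observes nothing else about his opponent. His payoff is the expectation of
\[
(1-\delta)\sum_{t\ge0}\delta^t\,[B(x_{j,t})-x_{i,t}]=\sum_{t\ge0}\delta^t\,[\Delta B(x_{j,t})-\Delta x_{i,t}],
\]
where $\Delta$ denotes the change from the previous period.

\begin{assumption}\
\begin{enumerate}
\item[i)] $B$ is continuous, concave, and nondecreasing on $[0,1]$, with $B(0)=0$;
\item[ii)] $f$ is positive and log-concave on $\R$.
\end{enumerate}
\end{assumption}

We write $B'_+$ and $B'_-$ for the one-sided derivatives of $B$, and $f_\sigma(y)=f(y/\sigma)/\sigma$. The noise is \textbf{Gaussian} if $f$ is the standard normal density.

\subsection{Equilibrium}

A public history $h_t$ lists the signals from periods before $t$. Following \citet{Aumann}, player $i$ randomizes by privately drawing a uniform seed $\xi_i$, and his level is a Borel function $x_{i,t}(\xi_i,h_t)$. The strategy is \textbf{pure} if it ignores the seed. Given the seeds, $h_t$ has the positive density
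\begin{equation}\label{eq:product}
\prod_{i=1,2}\ \prod_{s<t}f_\sigma\bigl(y_{i,s}-x_{i,s}(\xi_i,h_s)\bigr).
\end{equation}
Hence Bayes' rule applies at every public history, and the two seeds are conditionally independent. Moreover, player $i$'s belief about $\xi_j$ depends on the public history alone, even if $i$ has deviated.

An \textbf{equilibrium} is a Nash equilibrium. It is \textbf{perfect Bayesian} if, under these beliefs, each player's continuation is optimal after every private history.

Our construction uses the following criterion. Fix player $j$'s strategy, and let $\gamma(h)$ be the expectation of $\Delta B(x_j)$ in the period following $h$. Let $V(h,x)$ be a bounded Borel function, interpreted as a bound on $i$'s continuation payoff, net of $\gamma(h)$, when he inherits level $x$. Define
\[
H(h,x)=\delta\,\E[\gamma(h')+V(h',x)\mid h,\ i\text{ chooses }x],
\]
where $h'$ is the next public history.

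\begin{lemma}\label{lem:verify}
Suppose that for each player there is a function $V$ such that, at every $h$:
\begin{enumerate}
\item[i)] $V(h,x)-x$ is nonincreasing in $x$;
\item[ii)] $H(h,x)\le V(h,x)$ for all $x$;
\item[iii)] every prescribed move from $x$ to $x'$ satisfies $V(h,x)=H(h,x')-(x'-x)$.
\end{enumerate}
Then the profile is an equilibrium. It can be made perfect Bayesian by changing a player's behavior only after his own deviations.
\end{lemma}

\subsection{Two Benchmarks}

\paragraph{Perfect monitoring.} Without noise, the worst punishment is to stop contributing. A nondecreasing sequence $(a_t)$ in $[0,1]$, with $a_{-1}=0$, is therefore a symmetric equilibrium path if and only if
\begin{equation}\label{eq:IC}
v_t\equiv\sum_{s\ge t}\delta^{s-t}\,[\delta\,\Delta B(a_{s+1})-\Delta a_s]\ge0,\qquad\forall t\ge0.\tag{IC}
\end{equation}
We call such a path \textbf{sustainable}. For example, let $B(x)=bx$ with $\delta b>1$. The path $a_t=1-(\delta b)^{-t-1}$ makes every constraint bind. It gives each player $b-1/\delta$, compared with the first-best payoff $b-1$.

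\paragraph{Pure strategies.} The next statement is the version of the theorem of \citet{Gueron} for our model. It will be a by-product of Section \ref{sec:limits}.

\begin{proposition}\label{prop:pure}
If $B'_+(0)<\infty$, then in every pure equilibrium both levels remain at $0$ almost surely.
\end{proposition}

\section{Cooperation through Randomization}\label{sec:yes}

In this section the noise is Gaussian. Play continues for as long as the signals pass certain tests; after a failure, both players keep their levels forever. We first allow \textbf{fractional tests}, under which a signal $y$ passes with a probability $\psi(y)\in[0,1]$, as decided by an independent public lottery. The lotteries are removed at the end.

Say that a continuous function $H$ \textbf{touches} a continuous function $V$ at a finite set $Z$ if two conditions hold. First, $H<V$ outside $Z$. Second, near each point of $Z$, $V$ is affine and $H$ is $C^2$, with $H=V$, $H'=V'$, and $H''<0$ at that point. By Taylor's theorem, touching is \textbf{stable} on compact intervals. That is, it survives any perturbation of $H$ that preserves $H$ and $H'$ on $Z$, is uniformly small, and has a small second derivative near $Z$.

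\subsection{The Endgame}

Fix $\bar a\in[2\sigma,1]$. Measure levels and signals from $\bar a-\sigma$ in units of $\sigma$, and divide payoffs by $\sigma$. The endgame uses two levels, \emph{low} ($z=-1$) and \emph{high} ($z=1$). Moving from low to high costs $2$ and gives the opponent
\[
\beta\equiv[B(\bar a)-B(\bar a-2\sigma)]/\sigma.
\]
Suppose a player is high with probability $1/2$. After signals that sum to $s$, he is high with probability $\mu(s)=1/(1+e^{-2s})$. After one signal $y$, his next signal has density
\[
\bar f(y'|y)=\mu(y)f(y'-1)+(1-\mu(y))f(y'+1).
\]

\begin{lemma}[Resetting Beliefs]\label{lem:reset}
For each $Y\ge1$ there are $\rho\in(0,1)$ and intervals $I(y)\subset[-1-y,-y]$, for $|y|\le Y$, with endpoints continuous in $y$, such that
\[
\int_{I(y)}\bar f(y'|y)\,dy'=\rho,\qquad\int_{I(y)}\mu(y+y')\bar f(y'|y)\,dy'=\frac\rho4.
\]
\end{lemma}

However high the first signal was, a second signal in $I(y)$ brings the belief back to at most $1/2$, and to $1/4$ on average. Let
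\[
r(z|y)=\frac1\rho\int_{I(y)}f(y'-z)\,dy'.
\]

\begin{lemma}[Indifference]\label{lem:test}
There are constants $M>2$, $Y\ge1$, $\eta_0>0$ and nonzero bounded functions $\varphi_\eta\ge0$, for $\eta\in[0,\eta_0]$, with the following properties. Each $\varphi_\eta$ vanishes outside $[-Y,Y]$, and $\eta\mapsto\varphi_\eta$ is continuous in the supremum norm. With $W(z)\equiv M+\max\{z,-2\}$, the function
\[
H_\eta(z)\equiv\int f(y-z)\,\varphi_\eta(y)\,[1+\eta\,r(z|y)W(z)]\,dy
\]
touches $W$ at $\{-1,1\}$.
\end{lemma}

A player whose gross reward at level $z$ is $H_\eta(z)$ is thus indifferent between low and high, and he prefers both to every other level above $-2$. The term in $\eta$ will account for the effect of today's level on later tests. Define
\[
\bar\varphi(\eta)=\int\varphi_\eta(y)\,\frac{f(y-1)+f(y+1)}2\,dy,
\]
and choose $\eta$ to solve
\begin{equation}\label{eq:eta}
\eta=16\,\bar\varphi(\eta)/\beta^2.
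\end{equation}

The endgame starts with both players low. In each period one of them is the \emph{mover} and the other is the \emph{waiter}, and the roles are swapped whenever play continues. The waiter keeps his level, as does a mover who is already high. Let $\nu\le1/2$ be the public probability that the mover is high. A low mover goes high with probability $(1/2-\nu)/(1-\nu)$, which restores the public probability to $1/2$. The tests are as follows.
\begin{itemize}
\item In the first period, play continues if the mover's signal passes the test $\psi^0=2\varphi_{\eta/2}/(\delta\beta)$.
\item In each later period, play continues if the mover's signal passes the test $\psi=4\varphi_\eta/(\delta\beta\rho)$ and the waiter's signal lies in $I(y_0)$. Here $y_0$ is the waiter's signal in the previous period.
\end{itemize}

\begin{proposition}\label{prop:end}
There is a universal constant $K\ge240$ such that, whenever $\delta\beta\ge2K$, the endgame is well defined and satisfies the conditions of Lemma \ref{lem:verify}. The mover's value function is $W$. The waiter's value function in the first period is $\kappa_0W$ for some $\kappa_0\in[0,1]$.
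\end{proposition}

The mover is rewarded by a partner who may still be low. That partner, in turn, is rewarded in the event that the mover's signal was misleading and he is in fact low. Since tests are passed with small probability, these rewards suffice only if $\beta$ is large.

\subsection{The Main Phase}

Before the endgame, both players move to a common target in each period, and both signals are tested. The next lemma supplies the test. In it, $z$ is a player's distance above the target in units of $\sigma$. The quantity $n+\kappa\max\{z,-1\}$ bounds his payoff from next period on if both signals pass, and $p$ is the probability of passing at the target.

\begin{lemma}[One Step]\label{lem:step}
Let $p\in(0,1)$, $\kappa\in[0,1]$, and $A\equiv\delta p^2n\ge5/(1-p)$. There is a fractional test $\psi$ whose passing probability $\pi(z)=\E\psi(z+\varepsilon)$ satisfies $\pi(0)=p$, and for which
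\[
\bar H(z)\equiv\delta p\,\pi(z)\,\bigl(n+\kappa\max\{z,-1\}\bigr)\quad\text{touches}\quad\max\{A+z,\sqrt{A/2}\}\quad\text{at }\{0\}.
\]
\end{lemma}

The resulting bound is again a maximum of a constant and an affine function. The lemma can therefore be applied backward from the endgame, as long as \eqref{eq:IC} holds with enough slack. This leads to the main result.

\begin{theorem}\label{thm:yes}
Let the noise be Gaussian, and let $(a_t)$ be a sustainable path with limit $\bar a>0$ such that $\delta B'_-(\bar a)\ge K$. For every $\zeta>0$ and all sufficiently small $\sigma$, there is a perfect Bayesian equilibrium, without public randomization, in which
\[
\Pr\bigl(|x_{i,t}-a_t|\le\zeta\ \text{ for both $i$ and all }t\bigr)\ge1-\zeta.
\]
\end{theorem}

Every level $\bar a$ with $\delta B'_-(\bar a)\ge K$ is covered, because $a_t=(1-2^{-t-1})\bar a$ is then sustainable. For linear benefits, the contrast with Proposition \ref{prop:pure} is complete.

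\begin{corollary}
Let the noise be Gaussian and $B(x)=bx$, with $\delta b\ge K$. For every $\sigma>0$, all pure equilibria yield payoff $0$. As $\sigma\to0$, there are perfect Bayesian equilibria whose payoffs converge to $b-1/\delta$ for each player.
\end{corollary}

\begin{remark}
Small noise is not needed for some cooperation. If $\sigma\le1/2$ and $\delta B(2\sigma)\ge2K\sigma$, the endgame with $\bar a=2\sigma$ is by itself an equilibrium.
\end{remark}

\section{The Limits of Randomization}\label{sec:limits}

\subsection{Necessary Conditions}

We return to general log-concave noise and fix an equilibrium. Given a public history $h$, we count periods from $h$. Thus $X_i$ is the level that player $i$ inherits, $x_{i,0},x_{i,1},\dots$ are his subsequent levels, and $h_s$ is the public history $s$ periods later. Fix $\hat x\in[0,1)$ with $b\equiv B'_+(\hat x)<\infty$, and let
\[
U_i(h)=\E\Bigl[\sum_{s\ge0}\delta^s\Delta x_{i,s}\Bigm|h\Bigr]\in[0,1],\qquad q_i(h)=\Pr(X_i<\hat x\mid h).
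\]

Player $i$ can always \emph{freeze} his level at $X_i$. Let $L_s$ be the likelihood ratio of $h_s$, given $h$, under this deviation relative to equilibrium play. For $\ell\in(0,1)$, let $\tau_\ell$ be the first $s$ with $L_s<\ell$. This is the time at which the signals give evidence of strength $1/\ell$ that $i$ has not frozen. Terms with $\tau_\ell=\infty$ are read as zero.

\begin{lemma}[Rewards Follow Detection]\label{lem:freeze}
For almost every $h$,
\[
U_i(h)\le B(\hat x)\,q_j(h)+b\int_0^1\E\bigl[\delta^{\tau_\ell}U_j(h_{\tau_\ell})\mid h\bigr]\,d\ell.
\]
\end{lemma}

Next we measure the room that the players are believed to have left. Call $w:[0,1]\to[0,1]$ \textbf{$m$-steep} if $w(x')\le e^{-m(x'-x)/\sigma}w(x)$ whenever $x'\ge x$. For two such weights, define
\[
N_i(h)=\E[w_i(X_i)\mid h],\qquad Q(h)=\sqrt{N_1(h)N_2(h)}.
\]

\begin{lemma}[Detection Uses Up Room]\label{lem:room}
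For every $\theta>0$ there is $m>0$, depending only on $\theta$, $\delta$, and $f$, such that for all $m$-steep weights, both players $i$, and every $h$,
\[
\int_0^1\E\bigl[\delta^{\tau_\ell}Q(h_{\tau_\ell})\mid h\bigr]\,d\ell\le\Bigl(\frac{11}{12}+\theta\Bigr)Q(h).
\]
If the strategies are pure, the factor $11/12+\theta$ can be replaced by $\theta$.
\end{lemma}

Intuitively, a steep weight concentrates on a player's lowest possible levels. Evidence that he has moved up is also evidence against those levels, so $Q$ falls. Now consider a history at which $U_i/Q$ is nearly maximal. By Lemma \ref{lem:freeze}, the contributions expected there must be paid for after detection. By Lemma \ref{lem:room}, little more than $11/12$ as much is then available.

\begin{lemma}\label{lem:bound}
If $b<12/11$, there are constants $C$ and $m$, independent of $\sigma$ and of the equilibrium, such that for both players and almost every $h$,
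\[
U_i(h)\le C\,B(\hat x)\,e^{m/\sigma}\bigl(\sqrt{q_1(h)}+\sqrt{q_2(h)}\bigr).
\]
For pure equilibria, this holds for every finite $b$.
\end{lemma}

\subsection{Collapse and Inefficiency}

Taking $\hat x=0$ in Lemma \ref{lem:bound} gives Proposition \ref{prop:pure} and the following result.

\begin{theorem}\label{thm:no}
If $B'_+(0)<12/11$, then for every $\delta\in(0,1)$, every $\sigma>0$, and every equilibrium, both levels remain at $0$ almost surely.
\end{theorem}

In particular, let $B(x)=bx$ with $1<b<12/11$. Patient players approach the first best under perfect monitoring, and they obtain nothing under any noise, however they randomize.

Lemma \ref{lem:bound} also restricts games in which the ratio is initially large. Let $S(x)=B(x)-x$ and $S^*=\max_xS(x)$, so that the first-best total payoff is $2S^*$.

\begin{theorem}\label{thm:loss}
Let the noise be Gaussian, and suppose that $1<B'_+(\hat x)<12/11$ for some $\hat x\in[0,1)$. There is $\zeta>0$, depending only on $B$, such that for every $\delta\in(0,1)$ and all sufficiently small $\sigma$, the total payoff in every equilibrium is at most $2S^*-\zeta$.
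\end{theorem}

The hypothesis holds whenever $B$ is continuously differentiable and $B'(0)>1\ge B'(1)$. Once both players are seen to be past $\hat x$, cooperation essentially stops. They could get much further only by leaping past $\hat x$ together. But a leap is rewarded only when the partner stays behind, so a joint leap must fail with substantial probability.

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with \citet{Gueron}}

Under pure strategies, the inherited levels are known. The detection of a step then reduces $Q$ by an arbitrarily large factor when the weight is steep enough, so no benefit--cost ratio can compensate. Under mixed strategies, beliefs can move down as well as up, and $Q$ falls only as fast as evidence accumulates. This is why the impossibility becomes conditional on the gains from cooperation.

Gu\'eron allows more general payoffs and signals than we do. Theorem \ref{thm:yes} shows that his conclusion cannot be extended to mixed strategies even with quasilinear payoffs and additive normal errors. Theorem \ref{thm:no} does extend it, in our model, when the ratio is low.

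\subsection{What Remains Open}

We have not shown that a single threshold separates the two regimes, and the constant $K$ produced by our proof is presumably far too large. Theorems \ref{thm:yes} and \ref{thm:loss} let the noise vanish for each given discount factor; they do not describe the patient limit at fixed noise. Theorem \ref{thm:no} involves no limits.

\section{Concluding Remarks}

Gradual cooperation can survive noisy monitoring. The players need only hide their last step, so that each may always still have something to give. Maintaining that doubt is costly, and it is impossible when the marginal gains from cooperation are thin. The location of the boundary, and its dependence on the number of players, are natural questions for further work.

\newpage
\appendix
\begin{center}\Large\textbf{Appendix}\end{center}
\section{Proofs}

\subsection{Proofs for Sections \ref{sec:model} and \ref{sec:yes}}

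\begin{proof}[Proof of Lemma \ref{lem:verify}]
By i) and ii), $H(h,x')-(x'-x)\le V(h,x)$ for all $x'\ge x$. Iterating and using the boundedness of $V$, no strategy yields more than $\gamma(h)+V(h,x)$ from $(h,x)$. By iii), the prescribed strategy attains this bound.

We complete the strategies off path as in \citet{Sekiguchi}. Against the opponent's strategy, a player faces a discounted decision problem with state $(h,x)$. The choice set $[x,1]$ is compact and continuous in $x$, and $x\mapsto f_\sigma(\cdot-x)$ is continuous in $L^1$. The Bellman operator is therefore a contraction on the bounded functions that are Borel in $h$ and continuous in $x$. The measurable maximum theorem \citep[Theorem 18.19]{AB} provides an optimal Borel policy. Let a player follow it once he has deviated. His opponent never assigns positive probability to a deviation, so the opponent's incentives are unchanged.
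\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reset}]
Let $\rho$ be one quarter of the minimum of $\bar f(y'|y)$ over $|y|\le Y$ and $-1\le y+y'\le0$. Every subinterval of $[-1-y,-y]$ with probability $\rho$ has length at most $1/4$. Slide such an interval from left to right. The conditional mean of $\mu(y+y')$ rises continuously and strictly, from at most $\mu(-3/4)<1/4$ to at least $\mu(-1/4)>1/4$. Exactly one position gives $1/4$. Uniqueness and compactness imply that it is continuous in $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Let $P(y)=y-y^4+8y^2-6$. Then
\[
\E P(z+\varepsilon)=z-(z^2-1)^2,
\]
and this function touches $\max\{z,-2\}$ at $\{-1,1\}$. For $M\ge4$, let
\[
\varphi^M=(M+P)^+,\qquad G_M(z)=\E\varphi^M(z+\varepsilon)=M+\E\max\{P(z+\varepsilon),-M\}.
\]
The function $\varphi^M$ is bounded and vanishes outside some $[-Y,Y]$ with $Y\ge1$. Since $P$ is bounded above and tends to $-\infty$, we have $\E\max\{P(z+\varepsilon),-4\}\to-4$ as $|z|\to\infty$. So there is $R>2$, independent of $M$, such that
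\begin{equation}\label{eq:far}
G_M(z)\le M-3\le W(z)-1\qquad\text{for }|z|\ge R.
\end{equation}
By dominated convergence, $G_M(z)-M\to z-(z^2-1)^2$ in $C^2[-R,R]$ as $M\to\infty$.

Let $e_1,\dots,e_4$ be the functions $f(y\mp1)$ and $(y\mp1)f(y\mp1)$ on $[-1,1]$, extended by zero. They are linearly independent. Set $\varphi_\eta=\varphi^M+\sum_kc_ke_k$, and impose
\begin{equation}\label{eq:contact}
H_\eta(\pm1)=M\pm1,\qquad H_\eta'(\pm1)=1.
\end{equation}
This is a linear system in $c\in\R^4$, with coefficients affine in $\eta$. At $\eta=0$, its matrix is the Gram matrix of the $e_k$, which is invertible and independent of $M$. Its right side tends to $0$ as $M\to\infty$. Hence, at $\eta=0$, we have $c\to0$ as $M\to\infty$.

For fixed $M$, the system has a solution that is continuous in $\eta$ near $0$. Moreover, $r(z|y)$ and its first two derivatives in $z$ are $O(e^{-z^2/4})$, uniformly in $|y|\le Y$. So the term of $H_\eta$ that is multiplied by $\eta$ is bounded on $\R$ and has a bounded second derivative near $\pm1$.

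Now choose $M$ large and then $\eta_0$ small. For all $\eta\in[0,\eta_0]$, the following hold.
\begin{itemize}
\item $\varphi_\eta\ge0$, with strict inequality on $[-1,1]$, because $\varphi^M\ge M-8$ there.
\item $|H_\eta-G_M|<1$ on $\R$, so \eqref{eq:far} gives $H_\eta<W$ for $|z|\ge R$.
\item $H_\eta(z)-M$ is as close as we wish to $z-(z^2-1)^2$, uniformly on $[-R,R]$ and in second derivative near $\pm1$.
\end{itemize}
By \eqref{eq:contact} and the stability of touching, $H_\eta$ touches $W$ at $\{-1,1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:end}]
The objects in Lemmas \ref{lem:reset} and \ref{lem:test} do not depend on the game. The function $\bar\varphi$ is continuous, and
\[
0<\bar\varphi(\eta)\le[H_\eta(1)+H_\eta(-1)]/2=M.
\]
Let $\Lambda$ be a common Lipschitz constant of the functions $r(\cdot|y)W(\cdot)$ for $|y|\le Y$. Choose $K\ge240$ so that $\beta\ge\delta\beta\ge2K$ implies
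\[
16M/\beta^2\le\eta_0,\qquad4\sup_{\eta,y}\varphi_\eta(y)\le\delta\beta\rho,\qquad4M\Lambda\le\beta.
\]
By the first inequality and the intermediate value theorem, \eqref{eq:eta} has a solution in $[0,\eta_0]$. By the second, $\psi$ and $\psi^0$ take values in $[0,1]$.

\medskip\noindent\textbf{Beliefs.} In each of the first two periods, the mover is known to be low, so $\nu=0$. In any later period, he was high with probability $1/2$ after his previous turn. He has since generated signals $y_0\in[-Y,Y]$ and $y'\in I(y_0)$. By \eqref{eq:product}, $\nu=\mu(y_0+y')\le1/2$. The prescribed randomization is thus feasible, and the mover's expected gift is $\beta(1/2-\nu)$.

\medskip\noindent\textbf{Value functions.} Set $V=0$ after a failed test; the conditions of Lemma \ref{lem:verify} then hold trivially. Give the mover the value $W$. After the first period, give a waiter whose last signal was $y$ the value
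\[
V^w(z|y)=\frac{4\bar\varphi(\eta)}\beta\,r(z|y)\,W(z).
\]

\medskip\noindent\textbf{The waiter.} After the first period, a waiter at level $z$ passes with probability $\rho\,r(z|y)$, and the mover passes with probability $4\bar\varphi(\eta)/(\delta\beta\rho)$. If both pass, he becomes the mover and receives no gift in that period. Hence his function $H$ equals $V^w$. Since $4M\Lambda\le\beta$, $V^w(z|y)-z$ is nonincreasing. Keeping his level satisfies iii). In the first period, the same argument applies with the value $\kappa_0W$, where $\kappa_0\in[0,1]$ is $\delta$ times the probability that the mover passes.

\medskip\noindent\textbf{The mover.} After the first period, Lemma \ref{lem:reset} shows that the waiter passes with probability $\rho$ and then makes an expected gift of $\beta/4$. By \eqref{eq:eta}, the mover's function $H$ is
\[
\delta\int f(y-z)\,\psi(y)\,\rho\,\Bigl[\frac\beta4+V^w(z|y)\Bigr]dy=H_\eta(z).
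\]
In the first period, it is
\[
\delta\int f(y-z)\,\psi^0(y)\Bigl[\frac\beta2+V^w(z|y)\Bigr]dy=H_{\eta/2}(z).
\]
In both cases $H\le W$, with $H(z)-z=W(z)-z=M$ at $z=\pm1$. Finally, $W(z)-z$ is nonincreasing. Conditions i)--iii) follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Note that $n\ge A>5$. Let $s=1/A-\kappa/n\in[0,1/A]$, and define
\[
\psi(y)=c\,\exp\Bigl(-\frac{(y-sA/4)^2}{2(A/4-1)}\Bigr),\qquad c=\frac{p\,e^{s^2A/8}}{\sqrt{1-4/A}}.
\]
Since $e^{-1/(8A)}\sqrt{1-4/A}\ge1-5/A\ge p$, we have $c\le1$. Gaussian convolution gives $\pi(z)=p\exp(sz-2z^2/A)$. Thus $\bar H(0)=A$ and $\bar H'(0)=A(s+\kappa/n)=1$.

Using $\max\{z,-1\}\le z+z^2$ and $n\ge A$, we have $n+\kappa\max\{z,-1\}\le n\exp(\kappa z/n+z^2/A)$. Therefore
\[
\bar H(z)\le F(z)\equiv A\exp\bigl((z-z^2)/A\bigr),
\]
with equality at $0$. In particular, $\bar H''(0)\le F''(0)=1/A-2<0$.

Let $z_0=\sqrt{A/2}-A<0$. On $[z_0,\infty)$, the function $\log(A+z)-\log F(z)$ vanishes at $0$ together with its derivative. Its second derivative is $2/A-1/(A+z)^2$, which is positive for $z>z_0$. Hence $F(z)<A+z$ on $[z_0,\infty)\setminus\{0\}$. For $z\le z_0$, $F$ is increasing, so $F(z)\le F(z_0)<\sqrt{A/2}$.
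\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
The slope of $B$ on $[0,\bar a]$ is at least $K/\delta$. In particular $\delta\beta\ge2K$, so Proposition \ref{prop:end} applies.

\paragraph{Step 1: Targets.} Choose $\alpha\in(0,1)$ with $1-\alpha\le\zeta/2$, and let $\Gamma_0=(1-\alpha)\bar a/4$. Choose $T$ with $\bar a-a_T\le\zeta/2$ and $B(\bar a)-B(a_T)<\Gamma_0$. For $p\in(0,1]$, define
\begin{align*}
u_T&=\delta p^2\Gamma_0-\alpha\Delta a_T,\\
u_t&=\delta p^2[\alpha\Delta B(a_{t+1})+u_{t+1}]-\alpha\Delta a_t\qquad(t<T).
\end{align*}
By \eqref{eq:IC}, $v_t=\delta[\Delta B(a_{t+1})+v_{t+1}]-\Delta a_t$, and $\Delta B(a_{T+1})+v_{T+1}<\Gamma_0$. At $p=1$, backward induction thus gives $u_t>\alpha v_t\ge0$ for all $t\le T$. Fix $p<1$ such that all $u_t$ are positive and $p^{2(T+1)}\ge1-\zeta$. None of these choices depends on $\sigma$.

Let $\sigma\le\Gamma_0$. For $t\le T$, use the target $c_t=\alpha a_t$ and the passing probability $p_t=p$, with $c_{-1}=0$. The remaining distance to the low level of the endgame is
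\[
\Gamma=\bar a-2\sigma-c_T\ge2\Gamma_0.
\]
Let $J\ge1$ be the largest integer with $\Gamma/(2^J-1)\ge\sigma$. Cover this distance in periods $T+1,\dots,T+J$ by steps that halve each period, and set $p_t=1/2$ in these periods. The first of these steps is at least $\Gamma_0$, and the last lies in $[\sigma,3\sigma]$. Write $D_t=(c_t-c_{t-1})/\sigma$.

As long as all tests have been passed, both players choose $c_t$ in period $t$. After period $T+J$ they start the endgame, with a fair coin selecting the first mover.

\paragraph{Step 2: Incentives.} We define the tests backward, with payoffs in units of $\sigma$. Consider a player who enters the endgame at distance $z$ above its low level. By Proposition \ref{prop:end}, his value $\gamma+V$, averaged over the coin, is
\[
\frac\beta4+\frac{1+\kappa_0}2\,\bigl(M-1+\max\{z,-1\}\bigr).
\]
This has the form $n_{T+J}+\kappa\max\{z,-1\}$, with $\kappa\in[0,1]$ and $n_{T+J}\ge\beta/4$.

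Suppose that $n_t+\kappa\max\{z,-1\}$ bounds $\gamma+V$ after both signals pass in period $t$, with equality at the target $z=0$. Let $A_t=\delta p_t^2n_t$, and suppose that
\begin{equation}\label{eq:slack}
A_t\ge\frac5{1-p_t},\qquad A_t-D_t\ge1+\sqrt{A_t/2}.
\end{equation}
In period $t$, use the test of Lemma \ref{lem:step} and the value function
\[
V_t(x)=\max\{A_t+(x-c_t)/\sigma,\ \sqrt{A_t/2}\}.
\]
Condition i) of Lemma \ref{lem:verify} is immediate. Condition ii) holds because $H\le\bar H\le V_t$. Condition iii) holds because $H(c_t)=A_t$ and $V_t(c_{t-1})=A_t-D_t$. Moreover, \eqref{eq:slack} implies
\[
V_t(c_{t-1}+\sigma z)\le A_t-D_t+\max\{z,-1\},
\]
with equality at $z=0$. The induction therefore continues with $\kappa=1$ and
\[
n_{t-1}=\Delta B(c_t)/\sigma+A_t-D_t.
\]

It remains to check \eqref{eq:slack}. In period $T+J$, we have $A_t\ge\delta\beta/16\ge K/8\ge KD_t/24$. For $T<t<T+J$, we have $n_t\ge(K/\delta)D_t/2$, so $A_t\ge KD_t/8$. In both cases $A_t\ge10D_t\ge10$, which implies \eqref{eq:slack} with $p_t=1/2$.

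For the earlier periods, note that $\sigma n_T\ge\Delta B(c_{T+1})\ge\Gamma_0$. Concavity gives $\Delta B(c_t)\ge\alpha\Delta B(a_t)$ for $t\le T$. By backward induction, $A_t-D_t\ge u_t/\sigma$ for $t\le T$. Since $D_t\le1/\sigma$, it follows that
\[
A_t\ge u_t/\sigma,\qquad A_t-D_t\ge\frac{u_t}{1+u_t}A_t.
\]
Hence \eqref{eq:slack} holds in these finitely many periods once $\sigma$ is small.

\paragraph{Step 3: Removing the lotteries.} We use the following consequence of Lyapunov's convexity theorem \citep{DWW}. Given a Borel function $\psi:\R\to[0,1]$ and finitely many $k\in L^1(\R)$, there is a Borel set $E\subset\{\psi>0\}$ with $\int_Ek=\int\psi k$ for each of them. By adding a finite net to the list, we can also make $|\int_Ek-\int\psi k|$ uniformly as small as we wish over any given compact subset of $L^1$.

For fixed $\sigma$, the construction uses finitely many fractional tests: those of the main phase, and the two tests of the mover. Each affects the tested player through a function $\int\psi(y)k_z(y)\,dy$, namely $\bar H$, $H_\eta$, or $H_{\eta/2}$, which touches his value function. It affects his opponent only through its passing probabilities at the prescribed levels. In each case, $z\mapsto k_z$ is continuous into $L^1$ and is $C^2$ near the contact points.

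Replace $\psi$ by the indicator of a set $E$ that matches those passing probabilities exactly, along with the integrals of $k_z$ and $\partial_zk_z$ at the contact points. Choose $E$ also to approximate the integrals of $k_z$ over the compact range of feasible levels, and those of $\partial_z^2k_z$ near the contact points. By the stability of touching, the conditions of Lemma \ref{lem:verify} still hold, with the same value functions.

Finally, split the passing set of period $T+J$ into two parts that are equally likely at the target. Let player 1 move first in the endgame if and only if both signals fall in the same part. This is a fair coin for each player, whatever his own level and signal. Lemma \ref{lem:verify} now yields a perfect Bayesian equilibrium.

\paragraph{Step 4: The outcome.} With probability $p^{2(T+1)}\ge1-\zeta$, all tests through period $T$ are passed. On this event, $x_{i,t}=\alpha a_t$ for $t\le T$. For $t>T$, both $x_{i,t}$ and $a_t$ lie in $[\alpha a_T,\bar a]$, an interval of length at most $\zeta$.
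\end{proof}

\subsection{Proofs for Section \ref{sec:limits}}

In the next two proofs, take $i=1$ and condition on $h$ throughout. For a given continuation of the signals, write
\[
\lambda_s(\xi_1)=\prod_{r<s}f_\sigma(y_{1,r}-X_1),\qquad\lambda^*_s(\xi_1)=\prod_{r<s}f_\sigma(y_{1,r}-x_{1,r}).
\]
Let $\langle\cdot\rangle$ denote integration over $\xi_1$ under its posterior at $h$, with the signals held fixed. By \eqref{eq:product}, $L_s=\langle\lambda_s\rangle/\langle\lambda^*_s\rangle$.

\begin{proof}[Proof of Lemma \ref{lem:freeze}]
Freezing saves $U_1(h)$ and leaves the function $\gamma$ unchanged. Player 1 may freeze on any Borel set of public histories of a given length. Hence, for almost every $h$,
\[
U_1(h)\le\E\sum_{s\ge0}\delta^s\gamma(h_s)(1-L_s)\le\E\sum_{s\ge0}\delta^s\gamma(h_s)(1-L_s)^+.
\]
We have $\Delta B(x_{2,s})\le\Delta B(\min\{x_{2,s},\hat x\})+b\,\Delta x_{2,s}$. The first terms on the right sum to at most $B(\hat x)\mathbf 1\{X_2<\hat x\}$, so they contribute at most $B(\hat x)q_2(h)$. For the second terms, use
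\[
(1-L_s)^+=\int_0^1\mathbf 1\{L_s<\ell\}\,d\ell\le\int_0^1\mathbf 1\{\tau_\ell\le s\}\,d\ell
\]
together with $\E\sum_{s\ge\tau_\ell}\delta^s\Delta x_{2,s}=\E[\delta^{\tau_\ell}U_2(h_{\tau_\ell})]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:room}]
Levels are nondecreasing and the seeds are conditionally independent. Hence
\[
N_1(h_s)N_2(h_s)=\E[w_1(x_{1,s-1})\,w_2(x_{2,s-1})\mid h_s]
\]
is a nonnegative supermartingale, where $x_{i,-1}=X_i$. If $Q(h)=0$, the claim follows. Otherwise, let $n_{i,s}=N_i(h_s)/N_i(h)$, fix $\ell$, and write $\tau=\tau_\ell$. Optional stopping and Jensen's inequality give
\begin{equation}\label{eq:trivial}
\E\bigl[\sqrt{n_{1,\tau}n_{2,\tau}};\ \tau<\infty\bigr]\le1.
\end{equation}

Choose $T$ large and then $R$ large. Let $\Lambda$ be a Lipschitz constant of $\log f$ on $[-R-1,R+1]$, and choose $m\ge T\Lambda$ large. We can do so in such a way that
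\begin{equation}\label{eq:errors}
\delta^T+\sqrt{T\Pr(|\varepsilon|>R)+e^{-m}}\le\theta/2.
\end{equation}
By \eqref{eq:trivial}, the event $\{\tau>T\}$ contributes at most $\delta^T$ to $\E[\delta^\tau\sqrt{n_{1,\tau}n_{2,\tau}}]$.

For $s\le T$, let $G_s$ be the event that $x_{1,s-1}\le X_1+\sigma$ and $|\varepsilon_{1,r}|\le R$ for all $r<s$. It is determined by $\xi_1$ and $h_s$. Split $n_{1,s}=n'_s+n''_s$, where
\[
n'_s=\E[w_1(x_{1,s-1})\mathbf 1_{G_s}\mid h_s]/N_1(h),
\]
and use $\sqrt{n_{1,s}}\le\sqrt{n'_s}+\sqrt{n''_s}$.

\paragraph{Step 1: Large moves and large errors.} Outside $G_s$, either some $|\varepsilon_{1,r}|$ with $r<T$ exceeds $R$, or $w_1(x_{1,s-1})\le e^{-m}w_1(X_1)$. Future errors are independent of $(X_1,X_2)$. Therefore
\begin{align*}
\E[n''_\tau n_{2,\tau};\ \tau\le T]&=\frac{\E[w_1(x_{1,\tau-1})\,w_2(x_{2,\tau-1});\ G_\tau^c,\ \tau\le T]}{N_1(h)N_2(h)}\\
&\le T\Pr(|\varepsilon|>R)+e^{-m}.
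\end{align*}
By Jensen's inequality, the $n''$ part contributes at most the square root in \eqref{eq:errors}.

\paragraph{Step 2: Comparison with frozen play.} On $G_s$,
\begin{equation}\label{eq:lip}
\lambda^*_s\le\lambda_s\exp\bigl(T\Lambda(x_{1,s-1}-X_1)/\sigma\bigr).
\end{equation}
Steepness then gives $w_1(x_{1,s-1})\lambda^*_s\le w_1(X_1)\lambda_s$ on $G_s$. Consequently,
\[
n'_s\le\frac{\langle w_1(X_1)\lambda_s\rangle}{N_1(h)\langle\lambda^*_s\rangle}=J_sL_s,\qquad\text{where }J_s\equiv\frac{\langle w_1(X_1)\lambda_s\rangle}{N_1(h)\langle\lambda_s\rangle}.
\]
The quantity $J_s$ is the posterior mean of $w_1(X_1)/N_1(h)$, computed as if player 1 were frozen. Since $f$ is log-concave, this posterior increases with each signal $y_{1,r}$ in the likelihood ratio order. Since $w_1$ is nonincreasing, $J_s$ is nonincreasing in each $y_{1,r}$.

Let $\tilde y_r=X_1+\sigma\varepsilon_{1,r}\le y_{1,r}$, and let $\tilde J_s$ be $J_s$ evaluated at $\tilde y_0,\dots,\tilde y_{s-1}$. Then $J_s\le\tilde J_s$. The signals $\tilde y_r$ have exactly the frozen distribution, so $\tilde J_s$ is a nonnegative martingale with mean $1$ in their filtration. The maximal inequality for $J^*=\sup_s\tilde J_s$ gives
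\[
\E\sqrt{J^*}\le\int_0^\infty\min\{1,u^{-2}\}\,du=2.
\]

\paragraph{Step 3: The other player.} Let $\mathcal G$ be generated by $\xi_1$ and all future errors of player 1, so that $J^*$ is $\mathcal G$-measurable. Given $\mathcal G$, player 1's signals are determined recursively by those of player 2. The likelihood of player 2's signals, given $\xi_2$, is still his factor in \eqref{eq:product}. Conditioning on $\mathcal G$ in addition to $h_s$ therefore does not change the posterior of $\xi_2$. It follows that $n_{2,s}$ is a supermartingale for the filtration generated by $\mathcal G$ and $h_s$, and so $\E[\sqrt{n_{2,\tau\wedge T}}\mid\mathcal G]\le1$. As $L_\tau<\ell$,
\[
\E\bigl[\sqrt{n'_\tau n_{2,\tau}};\ \tau\le T\bigr]\le\sqrt\ell\ \E\sqrt{J^*n_{2,\tau\wedge T}}\le2\sqrt\ell.
\]
Combining this with \eqref{eq:trivial}, \eqref{eq:errors}, and Step 1, we obtain
\[
\E[\delta^\tau Q(h_\tau)]\le\bigl(\min\{1,2\sqrt\ell\}+\theta/2\bigr)\,Q(h).
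\]
The first claim follows from $\int_0^1\min\{1,2\sqrt\ell\}\,d\ell=11/12$.

\paragraph{Pure strategies.} Choose $k\ge1$ with $2/(k+2)\le\theta/2$, and increase $m$ so that $m\ge kT\Lambda$. Levels are now functions of the public history, so $n_{2,s}\le1$ and $L_s=\lambda_s/\lambda^*_s$. By \eqref{eq:lip} and steepness, $n'_s\le L_s^k$. The bound $2\sqrt\ell$ can thus be replaced by $\ell^{k/2}$, whose integral is $2/(k+2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Choose $\theta$ with $\omega\equiv b(11/12+\theta)<1$. For pure equilibria, choose it with $\omega\equiv b\theta<1$. Take $m$ from Lemma \ref{lem:room}.

Let $Q^0$ be the function $Q$ obtained when both weights are $e^{-mx/\sigma}$. For $k=1,2$, let $Q^k$ be obtained by multiplying player $k$'s weight by $\mathbf 1\{x<\hat x\}$. All these weights are $m$-steep, and
\[
Q^0\ge e^{-m/\sigma},\qquad e^{-m/\sigma}q_k\le Q^k\le\sqrt{q_k}.
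\]
For $\iota>0$, let $\bar Q=\iota Q^0+Q^1+Q^2$. Let $\Sigma$ be the essential supremum of $U_i/\bar Q$ over both players, all periods, and all public histories. It is finite because $U_i\le1$ and $\bar Q\ge\iota e^{-m/\sigma}$.

Apply Lemma \ref{lem:freeze}, bound $U_j$ by $\Sigma\bar Q$, and apply Lemma \ref{lem:room} to each of the three terms of $\bar Q$. For almost every $h$,
\[
U_i(h)\le\bigl(B(\hat x)e^{m/\sigma}+\omega\Sigma\bigr)\,\bar Q(h).
\]
Hence $\Sigma\le B(\hat x)e^{m/\sigma}/(1-\omega)$. Letting $\iota\to0$ proves the claim with $C=1/(1-\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure} and Theorem \ref{thm:no}]
Apply Lemma \ref{lem:bound} with $\hat x=0$ at the initial history. Since $B(0)=0$, we obtain $U_1=U_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Choose $\hat x<u<v<1$ with $B'_+(v)>1$, and let $d=(v-u)/2$. Then $S$ is increasing on $[0,v]$ and $S(v)<S^*$. Fix $\delta$, and take any sequence of equilibria along which $\sigma\to0$. Periods are again counted from the start of the game. An event is \emph{negligible} if its probability tends to $0$ along the sequence.

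\paragraph{Step 1: Cooperation stops above $\hat x$.} We claim that for every $u'>\hat x$, every $t$, and both $i$,
\begin{equation}\label{eq:stop}
\E\Bigl[\mathbf 1\{x_{1,t},x_{2,t}\ge u'\}\sum_{s>t}\delta^{s-t}\Delta x_{i,s}\Bigr]\to0.
\end{equation}
Let $c=(u'-\hat x)/2$, and let $E$ be the public event that $y_{1,t},y_{2,t}\ge\hat x+c$. It is negligible that both levels are at least $u'$ while $E$ fails. For $k=1,2$,
\[
\E[\mathbf 1_E\,q_k(h_{t+1})]=\Pr(E,\ x_{k,t}<\hat x)\le e^{-c^2/(2\sigma^2)}.
\]
By Lemma \ref{lem:bound} and Jensen's inequality,
\[
\E[\mathbf 1_E\,U_i(h_{t+1})]\le2C\,B(\hat x)\,e^{m/\sigma-c^2/(4\sigma^2)}\to0.
\]
This proves \eqref{eq:stop}.

\paragraph{Step 2: Leaps.} Say that player $i$ \emph{leaps} at $t$ if $x_{i,t-1}<u$ and $x_{i,t}\ge u+d$. Let $E$ be any event determined by $h_t$. Player $i$ could freeze whenever $E$ occurs and his strategy calls for a leap at $t$. On that event he saves at least $\delta^td$, and he loses at most the gifts that he would have received after $t$. By \eqref{eq:stop} and the bound on the slope of $B$ above $\hat x$, for every $u'\in(\hat x,u]$,
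\begin{equation}\label{eq:leap}
d\,\Pr(E,\ i\text{ leaps at }t)\le B(1)\Pr(E,\ i\text{ leaps at }t,\ x_{j,t}<u')+o(1).
\end{equation}
For $t\ge1$, take $u'<u$ and $E=\{y_{j,t-1}\ge(u+u')/2\}$. The events $E\cap\{x_{j,t}<u'\}$ and $E^c\cap\{x_{j,t-1}\ge u\}$ are both negligible. Hence it is negligible that $i$ leaps at $t$ while $x_{j,t-1}\ge u$. At $t=0$ this event is empty.

\paragraph{Step 3: The loss.} Fix $T$, and let $G=\{x_{1,T},x_{2,T}\ge v\}$. On $G$, let $\tau\le T$ be the first period in which both levels are at least $u$. By \eqref{eq:stop}, outside a negligible event, both are already at least $v-d=u+d$ at $\tau$. At least one player then leaps at $\tau$. By Step 2, outside a negligible event, both do.

A player leaps at most once. Therefore it is negligible that $G$ occurs together with the event
\[
F=\{\text{player 1 leaps at some }t\le T\text{ with }x_{2,t}<u\}.
\]
Sum \eqref{eq:leap} over $t\le T$, with $i=1$, $u'=u$, and $E$ the sure event. This gives
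\[
d\,\Pr(G)\le B(1)\Pr(F)+o(1)\le B(1)\,(1-\Pr(G))+o(1).
\]
Thus $\liminf\,(1-\Pr(G))\ge d/(B(1)+d)$.

Outside $G$, the total flow payoff in period $T$ is at most $S^*+S(v)$. By Fatou's lemma, applied to the discounted sum over $T$, the lower limit of the total loss is at least
\[
2\zeta\equiv\frac{d\,(S^*-S(v))}{B(1)+d}>0.
\]
This number does not depend on $\delta$, and the sequence of equilibria was arbitrary.
\end{proof}

\end{document}
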